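\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact average trajectory of returning walks with correlated steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average excursion of a Brownian walk is a semicircle. We extend this law to walks driven by Gaussian noise with exponential correlations of any range. The average excursion obeys a linear fourth order equation whose source is the density of contacts with the reference level. For the randomly accelerated particle starting at rest, the solution is hypergeometric. It is independent of the distribution of the kicks, provided they have a moment of order larger than two. It differs from the form $s^{3/2}(1-s)$ inferred from simulations. For a finite correlation time and vanishing end velocities we obtain the whole crossover to the semicircle explicitly. For L\'evy kicks of index $\mu$ we find the exponent of the initial rise, which has a transition at $\mu=\sqrt2$ and equals $5/3$ in the Cauchy case.
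\end{abstract}

\maketitle

\section{Introduction}

A slowly driven ferromagnet emits noise in separate pulses, and so do many other disordered systems. The mean profile of the pulses of a given duration $T$ is a standard test of models of such noise~\cite{Sethna}. Its asymmetry is of particular interest, because it carries information on inertia and memory~\cite{Zapperi,Puglisi}.

Colaiori, Baldassarri and Castellano~\cite{BCC,CBC} studied this profile for elementary stochastic processes. For uncorrelated steps they found a semicircle, which for Brownian motion reads
\begin{equation}
\sigma(t)=\sqrt{\frac8\pi}\sqrt{\frac{t(T-t)}{T}} .
\label{semi}
\end{equation}
For correlated steps they relied on simulations. The shape for the randomly accelerated particle (RAP) appeared to be proportional to $s^{3/2}(1-s)$, where $s=t/T$. Short-ranged correlations produced a slow crossover to the semicircle. With Cauchy kicks the RAP showed an unexplained exponent at small $s$.

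Exact shapes have since been obtained for further one-variable Markov processes~\cite{Papa,Bald}, and perturbative ones for elastic interfaces~\cite{DLW}. For the RAP one knows the return statistics~\cite{McKean,Burk}, the process conditioned to stay positive and its excursions~\cite{GJW,Jacob}, and the corresponding limit theorems for discrete walks~\cite{DW,BDW}. The return statistics for a finite correlation time were obtained by Marshall and Watson~\cite{MW}. To our knowledge the average excursion has not been computed for either correlated process.

What replaces the semicircle when the steps are correlated? Is the new shape universal? We answer these questions by deriving a closed equation for the average, Eq.~(\ref{main}), which avoids any integration over the constrained propagator. Its main consequences are the RAP shape~(\ref{f}), its universality~(\ref{univ}), and the crossover formulas~(\ref{cross}) and~(\ref{milne}). A separate argument gives the L\'evy exponents~(\ref{levy}).

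The method combines three existing ideas. Integration by parts over positive paths, with a boundary term carried by paths that touch zero once, was developed for Brownian paths by Zambotti and by Bonaccorsi and Zambotti~\cite{Zambotti}. Majumdar, Rosso and Zoia~\cite{MRZ} factorized RAP paths at their extremum. The rotation of a closed path to its minimum goes back to Vervaat~\cite{Vervaat}.

Section~\ref{def} defines the excursions, and Sec.~\ref{contact} derives the equation for their average. Sections~\ref{long} and~\ref{short} treat long- and short-ranged correlations. Section~\ref{concl} summarizes the results and their limits. Technical estimates are proved in two appendices.

\section{Definition of the excursion weights}
\label{def}

We consider
\begin{equation}
\partial_t x=v,\qquad \partial_t v=-\gamma v+\eta(t),
\label{model}
\end{equation}
where $\eta$ is a unit Gaussian white noise and $\gamma\ge0$. The RAP is the case $\gamma=0$. For $\gamma>0$, the steps of $\sqrt{2\gamma}\,x$ have stationary correlator $e^{-|t-t'|/\tau}$ with $\tau=1/\gamma$. This is the short-memory process of Ref.~\cite{CBC}.

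The pair $z=(x,v)$ is Markovian. We write
\[
\bar z=(x,-v),\qquad z-a=(x-a,v),\qquad z_\lambda=(\lambda^3x,\lambda v).
\]
The first positive time at which $x=0$ is denoted by $T_0$. The letters $C$ and $c$ denote positive constants that may change from line to line.

Let $p_t(z,z')\le\sqrt3/(\pi t^2)$ be the free RAP propagator. We weight the paths that go from $z$ to $z'$ in time $t$ by
\begin{equation}
W[F]=p_t(z,z')\left\langle F\,e^{-\frac{\gamma^2}{2}\int_0^tv^2dr}\right\rangle_{\rm RAP\ bridge} .
\end{equation}
Let $K_t(z,z')$ be the total weight of those paths that have $x>0$ at all intermediate times. By Girsanov's formula, the propagator of Eq.~(\ref{model}) with absorption at $x=0$ is $e^{\gamma(t+v^2-v'^2)/2}K_t(z,z')$. The prefactor drops out of any average at fixed end points. The kernel $K$ is continuous for $x,x'>0$, obeys the Chapman--Kolmogorov relation, and satisfies $K_t(z,z')=K_t(\bar z',\bar z)$.

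An excursion starts at $z_i=(0,v_0)$ and ends at $z_f=(0,-u)$. The joint density of its duration and return speed is the flux through $x=0$,
\begin{equation}
P_{v_0}(T,u)=u\,e^{\gamma(T+v_0^2-u^2)/2}K_T(z_i,z_f).
\label{flux}
\end{equation}
We write $P_{v_0}(T)$ for its integral over $u>0$.

The weights vanish when an end point approaches $0=(0,0)$, so a start at rest has to be defined by a limit. Let $h$ be the positive harmonic function of the absorbed RAP~\cite{GJW}. We need the values
\begin{equation}
h(0,w)=\sqrt w,\qquad
h(1,-w)=\frac16\left(\frac29\right)^{1/6}w\,e^{-y}\,U\!\left(\tfrac76,\tfrac43,y\right),\qquad y=\frac{2w^3}9,
\label{h}
\end{equation}
where $w>0$ and $U$ is Tricomi's function. Appendix~\ref{A} shows that there is a function $K_t(0,z')$ such that, whenever $h(z)>0$,
\begin{equation}
\lim_{\lambda\to0}\lambda^{-1/2}K_t(z_\lambda,z')=\sqrt{12/\pi}\;h(z)\,K_t(0,z').
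\label{limit}
\end{equation}
The convergence in $z'$ is both uniform and in $L^1$. The constant is chosen for later convenience. We set
\begin{equation}
K_t(z,0)=K_t(0,\bar z),\qquad
G(T)\equiv K_T(0,0)=\int dz\,K_t(0,z)K_{T-t}(z,0).
\label{Gdef}
\end{equation}
The Chapman--Kolmogorov relation then holds for zero end points too. Equation~(\ref{flux}) also defines $P_0$, which is proportional to $\lim_{v_0\to0}P_{v_0}/\sqrt{v_0}$.

For all $v_0,u\ge0$, the average excursion with prescribed end speeds is
\begin{equation}
m(t)=\frac{\int dz\,K_t(z_i,z)\,x\,K_{T-t}(z,z_f)}{K_T(z_i,z_f)} .
\label{mdef}
\end{equation}
The quantity $\langle x(t)\rangle_T$ of Ref.~\cite{CBC} is the average of $m(t)$ over $u$ with weight $P_{v_0}(T,u)/P_{v_0}(T)$.

\section{The contact equation}
\label{contact}

\subsection{Distribution of the minimum}

Consider unconstrained paths from $z$ to $z'$ in time $T$. Let $M$ be the minimum of $x$, and $t_m$ the time at which it is reached. When $M<\min(x,x')$ this time is almost surely unique. Indeed, a continuous Gaussian process whose increments have nonzero variance has a unique minimum on any compact interval~\cite{KP}.

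Let $a$ be the multiple of $\epsilon$ such that $a<M\le a+\epsilon$, and let $t_\epsilon$ be the first time the path reaches $a+\epsilon$. Then $(a,t_\epsilon)\to(M,t_m)$ as $\epsilon\to0$. Take a continuous test function $g$ with compact support in $\{a<\min(x,x'),\ 0<t<T\}$. Cutting the path at $t_\epsilon$ and using the flux formula gives
\begin{equation}
W[g(a,t_\epsilon)]=\sum_{a\in\epsilon\mathbb Z}\int dt\,g(a,t)\int_0^\infty du\,u\,
K_t\big(z-a-\epsilon,(0,-u)\big)\,K_{T-t}\big((\epsilon,-u),z'-a\big).
\end{equation}
We put $u=\epsilon^{1/3}w$ and apply Eq.~(\ref{limit}) to both kernels, with $\lambda=\epsilon^{1/3}$. The bounds~(\ref{Kbound}) and~(\ref{Hbound}) justify dominated convergence. To leading order the inner integral is
\[
\epsilon\,K_t(z-a,0)\,K_{T-t}(0,z'-a)\;\frac{12}\pi\int_0^\infty dw\,w\,h(0,w)h(1,-w).
\]
By Eq.~(\ref{h}), the last integral equals
\[
\frac14\int_0^\infty dy\,y^{1/6}e^{-y}U\!\left(\tfrac76,\tfrac43,y\right)=\frac14\,\Gamma(\tfrac76)\Gamma(\tfrac56)=\frac\pi{12}.
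\]
The sum over $a$ is a Riemann sum, and therefore
\begin{equation}
W[M\in da,\ t_m\in dt]=K_t(z-a,0)\,K_{T-t}(0,z'-a)\,da\,dt .
\label{min}
\end{equation}

\subsection{Closed paths}

Equation~(\ref{min}) determines $G$. Take $z=z'=(0,v)$ and integrate $W$ over all real $v$. The weight of such a closed path, sampled at finitely many times, is a cyclic product of free kernels. These depend on positions only through their differences. The measure on the periodic function $v(t)$ is thus invariant under rotations of time, so $t_m$ is uniform on $(0,T)$.

On the other hand, integrating Eq.~(\ref{min}) over $v$ and over $a<0$ shows that the density of $t_m$ is the integral in Eq.~(\ref{Gdef}). Hence $TG(T)$ is the total weight of the closed paths.

This weight is a Gaussian integral. For the process~(\ref{model}), the variables
\[
B=\gamma x(T)+v(T)-v=\int_0^T\eta\,dt,\qquad N=v(T)-ve^{-\gamma T}
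\]
have a joint law that does not depend on $v$. The map $(x(T),v(T))\mapsto(B,N)$ has Jacobian $\gamma$. A closed path has $B=0$ and $N=v(1-e^{-\gamma T})$. The integral of the propagator over $v$ is therefore $\gamma(2\pi T)^{-1/2}/(1-e^{-\gamma T})$. Removing the Girsanov factor $e^{\gamma T/2}$, we find
\begin{equation}
G(T)=\frac{\gamma}{2\sqrt{2\pi}\;T^{3/2}\sinh(\gamma T/2)} .
\label{G}
\end{equation}
For $\gamma=0$ the total weight is $\int dv\,\sqrt3\,e^{-6v^2/T}/(\pi T^2)$. This gives $G(T)=(2\pi)^{-1/2}T^{-5/2}$, which is also the limit of Eq.~(\ref{G}).

\subsection{Equation for the average}

The measure $W$ is Gaussian, with action $\frac12\int(\ddot x^2+\gamma^2\dot x^2)dt$. Let $D=\partial_t^4-\gamma^2\partial_t^2$, and let $\phi$ be a smooth function that vanishes near $0$ and $T$. The Cameron--Martin formula reads
\[
W[F(x+\epsilon\phi)]=W\!\left[F(x)\,e^{\epsilon\int xD\phi\,dt-\frac{\epsilon^2}2\int\phi D\phi\,dt}\right].
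\]
Suppose first that $x,x'>0$. Choose $F=\chi(M)$, where $\chi$ rises smoothly from $0$ to $1$ on $[0,\delta]$ and $\delta<\min(x,x')$. The shift changes $M$ by at most $|\epsilon|\max|\phi|$. Where the minimum is unique, the derivative of $M$ at $\epsilon=0$ is $\phi(t_m)$. Differentiating, we get
\[
W\Big[\chi(M)\int xD\phi\,dt\Big]=W[\chi'(M)\phi(t_m)].
\]
The density~(\ref{min}) is continuous in $a$, and bounded for $t$ in the support of $\phi$. Letting $\delta\to0$ gives
\begin{equation}
W\Big[1_{M>0}\int xD\phi\,dt\Big]=\int dt\,\phi(t)\,K_t(z,0)K_{T-t}(0,z').
\label{ibp}
\end{equation}

To pass to an excursion, apply Eq.~(\ref{ibp}) on an interval $[t_1,t_2]\subset(0,T)$ that contains the support of $\phi$ in its interior. Multiply by $K_{t_1}(z_i,z)K_{T-t_2}(z',z_f)$ and integrate over $z$ and $z'$. The Chapman--Kolmogorov relation gives
\begin{equation}
\boxed{\;m''''(t)-\gamma^2m''(t)=\rho(t)\equiv\frac{K_t(z_i,0)\,K_{T-t}(0,z_f)}{K_T(z_i,z_f)}\;}
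\label{main}
\end{equation}
with
\begin{equation}
m(0)=m(T)=0,\qquad m'(0)=v_0,\qquad m'(T)=-u .
\label{bc}
\end{equation}
The integrability needed in this step and the boundary conditions are verified in Appendix~\ref{A}. The average excursion is thus the profile of a clamped beam under tension $\gamma^2$. The load $\rho(t)$ is the relative weight of the paths that graze zero at time $t$.

Let $R(t,r)$ be the Green function of $D$ with zero value and slope at both ends. Let $\beta$ solve $D\beta=0$ with $\beta'(0)=1$ and $\beta(0)=\beta(T)=\beta'(T)=0$. Since $R$ has bounded third derivatives, $|\partial_tR|\le Cr^2(T-r)^2$. Moreover $\rho(r)\le C[r(T-r)]^{-5/2}$ by Eq.~(\ref{Kbound}). Hence $\int R\rho\,dr$ converges and has zero value and slope at both ends. The unique solution of Eqs.~(\ref{main}) and~(\ref{bc}) is
\begin{equation}
m(t)=v_0\,\beta(t)+u\,\beta(T-t)+\int_0^Tdr\,R(t,r)\rho(r).
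\label{green}
\end{equation}

These formulas are linear in $u$ and $\rho$, so they can be averaged over the return speed. For a start at rest, Eqs.~(\ref{flux}) and~(\ref{G}) give
\begin{equation}
D\langle x(t)\rangle_T=\frac{\gamma}{\sqrt{2\pi}\;t^{3/2}(1-e^{-\gamma t})}\;\frac{P_0(T-t)}{P_0(T)} .
\label{avg}
\end{equation}
The final slope is $-\bar u$, where $\bar u$ is the mean return speed at duration $T$. The return statistics alone therefore fix the whole average shape.

\section{Long-ranged correlations}
\label{long}

For $\gamma=0$, McKean's formula~\cite{McKean} states that
\begin{equation}
K_T(z_i,z_f)=\frac{\sqrt3}{\pi T^2}\,e^{-2(v_0^2-v_0u+u^2)/T}\,{\rm erf}\sqrt{6v_0u/T}.
\label{mckean}
\end{equation}
By Eq.~(\ref{limit}) it follows that
\begin{equation}
K_t\big(0,(0,-u)\big)=K_t\big((0,u),0\big)=\frac{\sqrt6}{\pi}\,u^{1/2}\,t^{-5/2}e^{-2u^2/t}.
\label{K0}
\end{equation}
A second limit, $u\to0$, reproduces $G(t)=(2\pi)^{-1/2}t^{-5/2}$. This is an independent check of the constant in Eq.~(\ref{min}).

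\subsection{Zero initial velocity}

By scale invariance, $\langle x(t)\rangle_T=T^{3/2}f(t/T)$. At $T=1$, Eq.~(\ref{K0}) shows that the return speed has density proportional to $u^{3/2}e^{-2u^2}$. Its mean is
\begin{equation}
\kappa=\frac{\Gamma(7/4)}{\sqrt2\,\Gamma(5/4)}\simeq0.717 .
\end{equation}
The same equation gives $P_0(T)\propto T^{-5/4}$. Thus Eq.~(\ref{avg}) becomes
\begin{equation}
f''''(s)=\frac{s^{-5/2}(1-s)^{-5/4}}{\sqrt{2\pi}},\qquad f(0)=f'(0)=f(1)=0,\quad f'(1)=-\kappa .
\label{ode}
\end{equation}
Expanding $(1-s)^{-5/4}$ and integrating term by term, we obtain the particular solution
\[
I(s)=A\,s^{3/2}\,{}_2F_1(-\tfrac32,\tfrac54;\tfrac52;s),\qquad
I'(s)=\tfrac32A\,s^{1/2}\,{}_2F_1(-\tfrac32,\tfrac54;\tfrac32;s),\qquad A=\frac{16}{9\sqrt{2\pi}} .
\]
Gauss's summation formula gives $I(1)=7\kappa/18$ and $I'(1)=\kappa/6$. The conditions at $s=0$ require $f=I+c_2s^2+c_3s^3$. Those at $s=1$ read $c_2+c_3=-7\kappa/18$ and $2c_2+3c_3=-7\kappa/6$. Hence $c_2=0$, and
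\begin{equation}
\boxed{\;f(s)=\frac{16}{9\sqrt{2\pi}}\,s^{3/2}\,{}_2F_1\!\left(-\tfrac32,\tfrac54;\tfrac52;s\right)-\frac{7\,\Gamma(7/4)}{18\sqrt2\,\Gamma(5/4)}\,s^3\;}
\label{f}
\end{equation}

This function is not proportional to $s^{3/2}(1-s)$, because its fourth derivative diverges at $s=1$. The two are nevertheless very close. From the series, the ratio $f(s)/[s^{3/2}(1-s)]$ is
\begin{center}
\begin{tabular}{c|ccccc}
$s$ & $0$ & $1/4$ & $1/2$ & $3/4$ & $1$\\ \hline
ratio & $0.709$ & $0.729$ & $0.735$ & $0.732$ & $0.717$
\end{tabular}
\end{center}
These values lie within $2\%$ of a constant, which accounts for the good fit in Ref.~\cite{CBC}.

\subsection{Independence from the distribution of the kicks}

Consider the discrete walk $v_k=v_{k-1}+\eta_k$, $x_k=x_{k-1}+v_k$, started at any fixed point with $x_0,v_0>0$. The kicks $\eta_k$ are independent and identically distributed, with mean zero, variance one and a finite moment of some order larger than two. Let $T_0$ be the first $k$ with $x_k\le0$.

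We use two known results. First, ${\rm Prob}(T_0>n)\sim cn^{-1/4}$~\cite{DW}. Second, given $T_0>n$, the rescaled path on $[0,n]$ converges in law to the RAP started at $z\to0$ and conditioned to survive up to time $1$~\cite{BDW}.

Donsker's theorem extends this convergence beyond time $n$. The limiting path reaches zero with nonzero velocity, so the pair $(T_0/n,\ T_0^{-3/2}x_{\lfloor sT_0\rfloor})$ converges in law as well. In the limit, the second component has conditional mean $f(s)$ at every duration.

It remains to show that the means converge. Fix $b>1$ and let $N=\min(T_0,\lfloor bn\rfloor)$. Doob's inequality and Wald's identity give
\[
\Big\langle\max_{k\le N}v_k^2\Big\rangle\le4\big(v_0^2+\langle N\rangle\big)\le Cn^{3/4}.
\]
The event $n<T_0\le bn$ has probability at least $cn^{-1/4}$ for large $n$. On it, $x_k\le x_0+bn\max_{j\le N}|v_j|$ for all $k\le T_0$. The conditional second moment of $T_0^{-3/2}x_{\lfloor sT_0\rfloor}$ is therefore bounded, and
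\begin{equation}
\lim_{n\to\infty}\Big\langle T_0^{-3/2}x_{\lfloor sT_0\rfloor}\ \Big|\ n<T_0\le bn\Big\rangle=f(s),\qquad 0<s<1 .
\label{univ}
\end{equation}
Both the shape and the amplitude in Eq.~(\ref{f}) are universal, for bins of any fixed relative width.

\subsection{Other end velocities}

For $\gamma=0$ and $T=1$ we have $\beta(s)=s(1-s)^2$. The Green function is symmetric, with
\[
R(s,r)=\tfrac16\,r^2(1-s)^2(3s-r-2sr)\qquad(r\le s).
\]
Equations~(\ref{mckean}) and~(\ref{K0}) give
\begin{equation}
\rho(r)=\frac{2\sqrt{3v_0u}}{\pi\,{\rm erf}\sqrt{6v_0u}}\;
\frac{\exp\left[-2v_0u-2v_0^2\frac{1-r}{r}-2u^2\frac r{1-r}\right]}{[r(1-r)]^{5/2}} .
\end{equation}
Thus Eq.~(\ref{green}) is explicit for every pair of end speeds. In particular, the fourth derivative of $[s(1-s)]^{3/2}$ is $\frac9{16}[s(1-s)]^{-5/2}$, so for $v_0=u=0$
\begin{equation}
m(t)=\frac{16}{9\sqrt{2\pi}}\left[\frac{t(T-t)}T\right]^{3/2}.
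\label{cube}
\end{equation}
The shape is symmetric whenever $u=v_0$. The rightward skew of Eq.~(\ref{f}) arises because the particle leaves at rest and returns with a finite speed.

The opposite skew occurs for large $v_0$ and free return speed. At $T=1$ the weight of $u$ is proportional to $u\,e^{-2(u-v_0/2)^2}{\rm erf}\sqrt{6v_0u}$. Hence $\bar u=v_0/2+O(1/v_0)$, and $P_{v_0}(1)\ge c\,v_0e^{-3v_0^2/2}$. The averaged load $K_r(z_i,0)P_0(1-r)/P_{v_0}(1)$ then contributes only $O(e^{-v_0^2/2})$ to Eq.~(\ref{green}). Restoring $T$,
\begin{equation}
\langle x(t)\rangle_T=v_0T\left[\tfrac12s(1-s)(2-s)+O(T/v_0^2)\right].
\end{equation}
These rare short excursions follow the path of least action, as expected from geometrical optics~\cite{Meerson}. They lean to the left, with a maximum at $s=1-1/\sqrt3$. The nearly parabolic shape seen in Ref.~\cite{CBC} with uniformly distributed kicks is therefore not the large $v_0$ limit for Gaussian noise.

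\subsection{L\'evy noise}

Now let $x(0)=0$ and $v(t)=1+L(t)$, where $L$ is a symmetric stable process of index $0<\mu<2$. Profeta and Simon~\cite{PS} proved that, from any fixed starting point with $x>0$ or with $x=0<v$,
\begin{equation}
{\rm Prob}(T_0>t)\asymp t^{-\theta}\quad(t\ge1),\qquad \theta=\frac1{2+\mu}.
\label{PS}
\end{equation}
Here $\asymp$ means that the ratio of the two sides stays between positive constants.

We average over a broad bin of durations, $E=\{T<T_0\le bT\}$, with $b$ fixed and sufficiently large. Appendix~\ref{B} classifies the paths by the largest velocity, $yT^{1/\mu}$, reached before time $sT$. It shows that, uniformly for $1/T\le s\le1/2$,
\begin{equation}
\langle x(sT)\mid E\rangle\asymp T^{1+1/\mu}\,s^{2-\theta}\int_{s^{1/\mu}}^\infty dy\,\min\big(y^{-\mu(1-\theta)},\,y^{-2\mu}\big).
\label{levyint}
\end{equation}
The average is infinite for $\mu\le1/2$. The lower limit dominates when $\mu(1-\theta)>1$, which is the condition $\mu^2>2$. Therefore
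\begin{equation}
\frac{\langle x(sT)\mid E\rangle}{T^{1+1/\mu}}\asymp
\begin{cases}
s^{1+1/\mu}, & \sqrt2<\mu<2,\\
s^{1+1/\mu}\ln(1/s), & \mu=\sqrt2,\\
s^{2-1/(2+\mu)}, & 1/2<\mu<\sqrt2 .
\end{cases}
\label{levy}
\end{equation}
Below $\sqrt2$ the initial rise is controlled by the rare paths that receive an early kick of size $T^{1/\mu}$. For Cauchy noise the exponent is $5/3$. This explains why Ref.~\cite{CBC} found a value near, but different from, the Gaussian $3/2$. It also shows that the difference persists as $T\to\infty$.

\section{Short-ranged correlations}
\label{short}

For $\gamma>0$ and free return speed, Eq.~(\ref{avg}) expresses the shape through the return statistics. For excursions that begin and end at rest, no outside input is needed. We set $\gamma=1$, so that times are measured in units of $\tau$ and $x$ in units of $\tau^{3/2}$. Equation~(\ref{G}) gives
\begin{equation}
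\rho(r)=\frac{\rho_B(r)}2\left[\coth\frac r2+\coth\frac{T-r}2\right],\qquad
\rho_B(r)=\frac1{\sqrt{2\pi}}\left[\frac{T}{r(T-r)}\right]^{3/2}=-\sigma''(r),
\label{rhoOU}
\end{equation}
where $\sigma$ is the semicircle~(\ref{semi}).

The load is symmetric about $\ell=T/2$. For $t\le\ell$, write $r_<=\min(t,r)$ and $r_>=\max(t,r)$. Equation~(\ref{green}) becomes
\begin{equation}
\boxed{\;m(t)=\int_0^{\ell}dr\,\rho(r)\left[r_<-1+e^{-r_<}-(\cosh r_<-1)\,\frac{\cosh(\ell-r_>)-e^{-\ell}}{\sinh\ell}\right]\;}
\label{cross}
\end{equation}
The bracket is $R(t,r)+R(t,T-r)$. Indeed, as a function of $t$ it solves the homogeneous equation for $t\ne r$, has zero value and slope at $0$, and is even about $\ell$. It is twice continuously differentiable at $t=r$, where its third derivative jumps by one.

Equation~(\ref{cross}) describes the whole crossover. For $T\to0$ it reduces to Eq.~(\ref{cube}). We now take $T\to\infty$ at fixed $s=t/T\in(0,1/2]$.

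The last term in the bracket is at most $C\min(r_<^2,1)e^{-|t-r|}$, so it contributes $O(T^{-3/2})$. Up to exponentially small errors in the integral, we may replace $\rho$ by $\rho_B/(1-e^{-r})$ and use
\[
\frac{r_<-1+e^{-r_<}}{1-e^{-r}}\simeq r_<+\frac r{e^r-1}-1,
\]
which is exact for $r\le t$. Since $\sigma(0)=\sigma'(\ell)=0$, we have $\int_0^\ell r_<\rho_B\,dr=\sigma(t)$. Hence
\[
m(t)=\sigma(t)+\int_0^\ell dr\left[\frac r{e^r-1}-1\right]\rho_B(r)+O(T^{-3/2}).
\]
To evaluate the integral, cut it off at $r=\epsilon$ and treat the two terms separately. For the second term,
\[
\int_\epsilon^\ell\rho_B\,dr=\sigma'(\epsilon)=\frac1{\sqrt{2\pi}}\int_\epsilon^\infty r^{-3/2}dr+O(\sqrt\epsilon).
\]
In the first term we expand $\rho_B=(2\pi)^{-1/2}r^{-3/2}[1+3r/(2T)+O(r^2/T^2)]$. We then let $\epsilon\to0$ and use the standard representations of the Riemann zeta function,
\[
\int_0^\infty dr\,r^{-1/2}\left[\frac1{e^r-1}-\frac1r\right]=\Gamma(\tfrac12)\zeta(\tfrac12),\qquad
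\int_0^\infty dr\,\frac{r^{1/2}}{e^r-1}=\Gamma(\tfrac32)\zeta(\tfrac32).
\]
Restoring units, the walk whose steps have correlator $e^{-|t-t'|/\tau}$ has average excursion
\begin{equation}
\sqrt{2\gamma}\;m(t)=\sqrt{2\tau}\,\sigma(t)+\tau\left[\zeta(\tfrac12)+\frac34\,\zeta(\tfrac32)\frac\tau T+O\big((\tau/T)^{3/2}\big)\right].
\label{milne}
\end{equation}

The leading term is the semicircle law. The first two corrections do not depend on $s$, so they shift the curve rigidly. The relative correction decays only as $\sqrt{\tau/T}$, which makes the crossover slow. The limiting downward shift, $-\zeta(\frac12)\tau\simeq1.460\,\tau$, is the Milne extrapolation length that Marshall and Watson found by a different method~\cite{MW}. This is a further check of Eqs.~(\ref{G}) and~(\ref{main}).

\section{Conclusions}
\label{concl}

We have extended the semicircle law to walks with exponentially correlated Gaussian steps. For any correlation time and any end speeds, the average excursion solves Eq.~(\ref{main}). For the RAP the solution is explicit for all end speeds. The universal shape for a start at rest is Eq.~(\ref{f}), which replaces the form proposed in Ref.~\cite{CBC}. The same process gives rightward, symmetric or leftward shapes, depending on the end speeds. The sign of a measured asymmetry therefore does not by itself identify the type of correlation.

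Two of the results are less complete. For finite $\tau$ the shape is fully explicit only when both end speeds vanish. With a free return speed, it is reduced to the duration distribution and the mean return speed. For L\'evy kicks the Gaussian shift is not available. There we have obtained the order of magnitude of the initial rise in a broad bin of durations, but not the scaling function.

\appendix

\section{Weights near the origin}
\label{A}

Probabilities and averages in this appendix refer to the RAP, and $K^0$ denotes $K$ at $\gamma=0$. We use two published results.

(i) The process $h(z(t))1_{T_0>t}$ is a martingale, and $h(z_\lambda)=\lambda^{1/2}h(z)$. The survival probability obeys $S_t(z)\sim c\,h(z)t^{-1/4}$ as $t\to\infty$. See Ref.~\cite{GJW} and Sec.~1.2 of Refs.~\cite{DW,BDW}.

(ii) When $z\to0$ inside the quadrant $x,v>0$, the function $K^0_t(z,\cdot)/h(z)$ converges in $L^1$. See Sec.~2.1 of Ref.~\cite{BDW}.

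\subsection{Bounds}

Let $\|z\|=\max(x^{1/3},|v|)$. The function $S_t$ is nondecreasing in $x$ and $v$, and hence so is $h$. Comparison with the starting point $(\|z\|^3,\|z\|)$ and scaling give
\begin{equation}
S_t(z)\le C\|z\|^{1/2}t^{-1/4}.
\label{Sbound}
\end{equation}
We have $K\le K^0$. Divide $[0,t]$ into three equal parts, bound the middle kernel by $Ct^{-2}$, and reverse time in the last part. This yields
\begin{equation}
K_t(z,z')\le Ct^{-2}S_{t/3}(z)S_{t/3}(\bar z')\le C\|z\|^{1/2}\|z'\|^{1/2}t^{-5/2}.
\label{Kbound}
\end{equation}
Once Eq.~(\ref{limit}) is proved, this bound extends to a zero end point, with the corresponding factor omitted.

For a start at $(1,-w)$, apply Eq.~(\ref{Sbound}) after one unit of time. For $t\ge2$ this gives $S_t(1,-w)\le CH(w)t^{-1/4}$, where $H(w)=\langle\|z(1)\|^{1/2}1_{x(1)>0}\rangle$. Since $x(1)$ is Gaussian with mean $1-w$, the function $H$ decays faster than any power. By scaling, for $t$ bounded away from zero and small $\epsilon$,
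\begin{equation}
K_t\big((\epsilon,-\epsilon^{1/3}w),z'\big)\le C\epsilon^{1/6}H(w).
\label{Hbound}
\end{equation}

We also need moments. Let $V$ be the largest value of $|v(r')-v(0)|$ for $r'\le\min(r,T_0)$. For $p\ge1$, the Burkholder--Davis--Gundy inequality and Eq.~(\ref{Sbound}) give
\[
\langle V^p\rangle\le C\langle\min(r,T_0)^{p/2}\rangle\le C\|z\|^{1/2}r^{p/2-1/4}.
\]
On surviving paths $\|z(r)\|\le C(\|z\|+\sqrt r+V)$. Therefore
\begin{equation}
\int dz'\,K^0_r(z,z')\|z'\|^p\le C\|z\|^{1/2}\big(\|z\|+\sqrt r\big)^{p-1/2}.
\label{moments}
\end{equation}

\subsection{Proof of Eq.~(\ref{limit})}

Take first $\gamma=0$. For $z$ in the open quadrant the $L^1$ convergence is (ii). For any other $z$ with $h(z)>0$, let $t_*$ be the first time the velocity reaches $v_*=|v|+1$. A path that is alive at $t_*$ is then in the open quadrant.

The paths with $\min(t_*,T_0)>n$ have probability $O(n^{-1/2})$. At time $n$ they lie below the point $(x+nv_*,v_*)$, whose norm is $O(n^{1/3})$. By Eq.~(\ref{Sbound}) and scaling, they contribute $O(n^{-1/3})$ to the total mass of $\lambda^{-1/2}K_t^0(z_\lambda,\cdot)$ whenever $\lambda^2n<t/2$. They also contribute $O(n^{-1/3})$ to the martingale identity for $h$ stopped at $\min(t_*,n)$.

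For the paths with $t_*\le n$ and $t_*<T_0$, we apply (ii) from the point $z(t_*)_\lambda$. The remaining time is $t-\lambda^2t_*$, and by scaling this small change of $t$ does not affect the limit. Equation~(\ref{Sbound}) provides domination. Letting $\lambda\to0$ and then $n\to\infty$ proves the $L^1$ convergence, with coefficient $\langle h(z(t_*))1_{t_*<T_0}\rangle=h(z)$.

For $\gamma>0$, let $K_t^{[\delta]}$ be the kernel in which the factor $e^{-\frac{\gamma^2}2\int v^2}$ is omitted on $[0,\delta]$, with $\delta<t/2$. It is the composition of $K^0_\delta$ and $K_{t-\delta}$, so it has an $L^1$ limit of the required form. From $1-e^{-y}\le y$ and Eqs.~(\ref{Sbound}) and~(\ref{moments}),
\[
\int dz'\,\big|K^{[\delta]}_t-K_t\big|(z,z')\le\frac{\gamma^2}2\int_0^\delta dr\,\langle v(r)^21_{T_0>t}\rangle\le C\|z\|^{1/2}\,\delta\,(\|z\|^2+\delta).
\]
After rescaling, this error vanishes with $\delta$ uniformly in $\lambda\le1$. The $L^1$ limit therefore exists for $K_t$ as well.

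Finally, write $K_t$ as the composition of two kernels $K_{t/2}$. The second is bounded and continuous. Hence the convergence is also uniform, and the limit is bounded, continuous for $x'>0$, and obeys the Chapman--Kolmogorov relation. It is nonzero by Eq.~(\ref{G}), and then positive by the same relation.

\subsection{Boundary conditions}

For $t\le T/2$, Eq.~(\ref{Kbound}) gives $K_{T-t}(z,z_f)\le C\|z\|^{1/2}$. By Eq.~(\ref{moments}), and Fatou's lemma if $v_0=0$, the $p$th moment of $\|z(t)\|$ during the excursion is at most $C(v_0+\sqrt t)^p$. Time reversal gives the analogous bound for $t\ge T/2$. The means of $x$ and $|v|$ are thus bounded. This shows that $m$ is continuous and justifies the integrations leading to Eq.~(\ref{main}).

If $v_0=0$, the case $p=3$ gives $m(t)=O(t^{3/2})$. If $v_0>0$, the law of the excursion on $[0,T/2]$ has a bounded density with respect to the free RAP started at $z_i$, so $m(t)=v_0t+O(t^{3/2})$. Time reversal gives the conditions at $T$. This proves Eq.~(\ref{bc}).

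\section{Estimates for L\'evy noise}
\label{B}

Let $t=sT\in[1,T/2]$ and $\psi(y)=\min(y^\theta,1/y)$. Let $\lambda$ run over the values $2^kt^{1/\mu}$ with $k\ge1$. For large $b$, Eq.~(\ref{PS}) gives ${\rm Prob}(E)\asymp T^{-\theta}$. We shall prove that
\begin{equation}
\langle x(t)1_E\rangle\asymp\sum_\lambda(\lambda t)\,\big(t^{1-\theta}\lambda^{-\mu}\big)\,\psi(\lambda^\mu/T).
\label{sum}
\end{equation}
Dividing by ${\rm Prob}(E)$ and comparing the sum with an integral over $y=\lambda/T^{1/\mu}$ then gives Eq.~(\ref{levyint}).

Jumps of $L$ of modulus larger than $\lambda$ occur at rate $C\lambda^{-\mu}$. The remaining jumps form a martingale with variance $C\lambda^{2-\mu}$ per unit time. Optional stopping and Doob's inequality give
\begin{equation}
{\rm Prob}\Big(\sup_{r\le\min(t,T_0)}|v(r)|>\lambda\Big)\le C\lambda^{-\mu}\langle\min(t,T_0)\rangle\le Ct^{1-\theta}\lambda^{-\mu}.
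\label{tail}
\end{equation}

\subsection{Upper bound}

Let $V=\sup_{r\le t}v(r)$, so that $x(t)\le tV$. If $V\le2\lambda$, the state at time $t$ lies below $(2\lambda^{1+\mu},2\lambda)$. By monotonicity, scaling and Eq.~(\ref{PS}), the path then survives until $T$ with probability at most $C(\lambda^\mu/T)^\theta$.

Once the velocity has exceeded $\lambda$, a return before $bT$ requires it to fall to zero. This has probability at most $CT\lambda^{-\mu}$. Combining each of these two estimates with Eq.~(\ref{tail}), we find
\[
{\rm Prob}(\lambda<V\le2\lambda,\ E)\le Ct^{1-\theta}\lambda^{-\mu}\psi(\lambda^\mu/T).
\]
The paths with $V\le2t^{1/\mu}$ contribute at most $Ct^{1+1/\mu}T^{-\theta}$ to $\langle x(t)1_E\rangle$. This is of the order of the first term in Eq.~(\ref{sum}), and the upper bound follows.

\subsection{Lower bound}

By Eqs.~(\ref{PS}) and~(\ref{tail}), there is a constant $J\ge2$ with the following property. For each $r\le t$, the path survives with $|v|\le Jt^{1/\mu}$ throughout $[0,r)$ with probability at least $ct^{-\theta}$.

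For $\lambda\ge4Jt^{1/\mu}$, let $A_\lambda$ be the event defined by two conditions. First, $|v|$ exceeds $Jt^{1/\mu}$ for the first time at some $r\in[t/4,t/2]$ with $r<T_0$, through an upward jump of size in $[\lambda,2\lambda)$. Second, $|L(r')-L(r)|\le t^{1/\mu}$ for $r\le r'\le t$.

These events are disjoint. Integrating the jump rate over $r$ gives ${\rm Prob}(A_\lambda)\ge ct^{1-\theta}\lambda^{-\mu}$. On $A_\lambda$ the path is alive at time $t$, with
\[
\lambda t/4\le x(t)\le3\lambda t,\qquad \lambda/2\le v(t)\le3\lambda .
\]

If $\lambda^\mu\le T$, compare this state with $(0,\lambda/2)$ and $(3\lambda^{1+\mu},3\lambda)$. The conditional probability of $E$ is at least $[c-C(b-1)^{-\theta}](\lambda^\mu/T)^\theta$. Here $c$ and $C$ do not depend on $b$, so the bracket is positive for large $b$.

If $\lambda^\mu>T$, the velocity stays within $\lambda/4$ of $v(t)$ on $[t,T]$ with probability at least $c$. The path is then alive at $T$, and $x(T)+Tv(T)\le8\lambda T$. For the free process, $x(2T)-x(T)-Tv(T)$ is an independent symmetric stable variable with scale proportional to $T^{1+1/\mu}$. It is less than $-8\lambda T$ with probability at least $cT\lambda^{-\mu}$. In that case $T<T_0\le2T$, so $E$ occurs.

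In both cases the conditional probability of $E$ is at least $c\,\psi(\lambda^\mu/T)$. Summing over the events $A_\lambda$ bounds $\langle x(t)1_E\rangle$ from below by a constant times the terms of Eq.~(\ref{sum}) with $\lambda\ge4Jt^{1/\mu}$. The omitted terms are bounded in number, and each is comparable to the first term retained. This completes the proof.

\end{document}
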